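\documentclass[a4paper]{amsart}

\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\newcommand{\cdet}{\operatorname{comp}^{\mathrm{det}}}
\newcommand{\cran}{\operatorname{comp}^{\mathrm{ran}}}
\newcommand{\id}{\mathrm{id}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{assumption}[theorem]{Assumption}
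\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Cubature on Wiener space in infinite dimension at optimal cost}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the cubature tree of an SPDE with multiplicative noise can be recombined to polynomial size, and we find the optimal exponent. For equations in one space variable which preserve a space of analytic functions, the expectation of a Gevrey functional is computed to accuracy $\eps$ with $\eps^{-\kappa-o(1)}$ operations by a deterministic method with positive weights, and with $\eps^{-2\kappa/(2+\kappa)-o(1)}$ operations by a randomized one. The number $\kappa$ is explicit, and no algorithm has a smaller exponent on this class. We also find the optimal cost in several space variables. There, and in the presence of jumps, deterministic methods of polynomial cost do not exist in general.
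\end{abstract}
\maketitle

\section{Introduction}

This article concerns the stochastic evolution equation
\begin{equation}\label{eq:sde}
dX_t=(AX_t+\alpha(X_t))\,dt+\sum_{i=1}^d\beta_i(X_t)\,dB^i_t,\qquad X_0=x,
\end{equation}
on a real separable Hilbert space $H$. The operator $A$ generates a strongly continuous semigroup $S$, the process $B$ is a $d$-dimensional Brownian motion, and the vector fields are smooth and need not commute. Solutions are mild solutions in the sense of \cite{DZ}. We ask how many operations it takes to compute $E(f(X_T))$ up to an error $\eps$.

Cubature on Wiener space, due to Kusuoka \cite{Kus} and to Lyons and Victoir \cite{LV}, replaces $B$ on each of $p$ time steps by $N$ weighted paths of bounded variation. Bayer and Teichmann \cite{BT} carried the method over to \eqref{eq:sde} and showed that a formula of degree $m$ has error $O(p^{-(m-1)/2})$ for regular data. See \cite{FTT,DTV} for extensions and \cite{KCF} for the computation of formulas of high degree. The method is deterministic and its weights are positive. However, its tree has $N^p$ leaves, so that accuracy $\eps$ costs $\exp(C\eps^{-2/(m-1)})$. The experiments with the full tree in \cite{BT} stop at $p=10$, and two remedies are named there. One is to sample from the tree, which brings back the Monte Carlo cost $\eps^{-2}$ and proved too noisy in those experiments. The other is to recombine the tree.

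In finite dimension recombination is well understood. Litterer and Lyons \cite{LL} divide the nodes into small patches and thin out each patch while keeping its polynomial moments. They obtain polynomial cost under a H\"ormander condition. M\"uller-Gronbach and Yaroslavtseva \cite{MGY} reach nearly optimal rates by a related reduction of the support, and \cite{NS,MN} refine the choice of patches. For given smoothness the exponents in these results grow with the dimension, so they say nothing about \eqref{eq:sde}.

In infinite dimension there are known obstructions. For test functions of finite smoothness, deterministic quadrature has no algebraic rate, although it can have one for entire functions \cite{WW}. For Lipschitz functionals the Monte Carlo rate is essentially optimal \cite{CDMR}. Positive results rely on a special form of the noise. Examples are the sparse grids of \cite{ADFST} for the Landau--Lifshitz--Gilbert equation and, in finite dimension, the lattice rules of \cite{ODY} for constant diffusion coefficients. For \eqref{eq:sde} with general vector fields we know of no deterministic method of polynomial cost, and of no method cheaper than the $\eps^{-2}$ of multilevel Monte Carlo \cite{Gil}.

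We give such methods and show that they are optimal. Suppose that the data are of Gevrey class and that the equation preserves a space of functions whose $j$-th coefficient decays like $\exp(-\rho j^{1/\nu})$. Analytic functions of $\nu$ variables are the model case. Let $\sigma$ be a Lipschitz constant of the diffusion vector fields. For $\nu=1$ the optimal costs on this class of equations are
\begin{equation}\label{eq:main}
\underbrace{\eps^{-\kappa+o(1)}}_{\text{deterministic}}
\quad\text{and}\quad
\underbrace{\eps^{-\frac{2\kappa}{2+\kappa}+o(1)}}_{\text{randomized}},
\qquad\text{where}\quad \kappa=\frac{\sigma^2T}{\rho}.
\end{equation}
The exponents depend neither on the drift nor on $d$. Deterministic cubature beats Monte Carlo on the class exactly when $\sigma^2T<2\rho$, and randomized cubature always does. For $\nu>1$ the optimal deterministic cost is
\[
\exp\Bigl((1+o(1))\frac{(2\sigma^2T\log(1/\eps))^{(\nu+1)/2}}{(\nu+1)\rho^\nu}\Bigr),
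\]
and the optimal randomized cost is $\eps^{-2+o(1)}$. The upper bounds (Theorem~\ref{thm:upper}) count all operations. The lower bounds (Theorem~\ref{thm:lower}) hold for every algorithm, even if only evaluations of $f$ are counted.

The exponent arises as follows. Multiplicative noise stretches distances by a factor $e^\ell$ with probability about $\exp(-\ell^2/2\sigma^2T)$. Hence states have to be told apart only down to the distance $e^{-\ell}$ with $\ell^2=2\sigma^2T\log(1/\eps)$. Below this distance, which is much larger than any power of $\eps$, matching moments is enough. For $\nu=1$ a ball of analytic functions contains about $\exp(\ell^2/2\rho)=\eps^{-\kappa}$ states at mutual distance $e^{-\ell}$.

The algorithm uses the patchwise reduction of \cite{LL}. Its unbiased version is the balanced sampling step of Deville and Till\'e \cite{DT}, and unbiased pruning of trees goes back to Crisan and Lyons \cite{CL}. The lower bounds use Bakhvalov's method, see \cite{Nov}. The main new ingredient is a dimension-free bound on the $k$-th derivative of the transition semigroup with the sharp growth $\exp(\sigma^2k^2t/2)$. We combine it with a moment degree $k$ that grows as $\eps\to0$, patches whose size is proportional to the norm of the state, and a reduction that conserves a Lyapunov function exactly.

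\begin{remark}
As in the theory of \cite{BT}, our main assumption excludes nonlinear Nemytskii operators. For heat equations with such coefficients, including the nonlinear test case of \cite{BT}, we prove the weaker bound $\exp(C\log^{7/2}(1/\eps))$ in Theorem~\ref{thm:local}. We do not know whether their cost is polynomial. All results are asymptotic. The terms $o(1)$ decay slowly, and we make no claim about running times at moderate accuracy.
\end{remark}

Section~\ref{sec:setting} fixes the assumptions and the cost model. Section~\ref{sec:modes} contains estimates for Galerkin approximations. In Section~\ref{sec:method} we describe the method and bound its cost, and in Section~\ref{sec:lower} we prove its optimality. Section~\ref{sec:jumps} treats jumps, and Section~\ref{sec:examples} gives examples.

\section{Setting and assumptions}\label{sec:setting}

Fix $T>0$ and an orthonormal basis $(e_j)_{j\ge1}$ of $H$, and write $y_j=\ip{y}{e_j}$. Let $1\le w_1\le w_2\le\cdots$ be weights with
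\[
\log w_j\sim\rho j^{1/\nu}\quad(j\to\infty),\qquad \rho>0,\quad\nu\ge1.
\]
Let $K$ be the Hilbert space of all $y\in H$ with $\norm{y}_K^2=\sum_jw_j^2y_j^2<\infty$. Norms without index refer to $H$. The projection $\Pi_M$ onto the span $H_M$ of $e_1,\dots,e_M$ is orthogonal in both spaces. The size of the unit ball of $K$ at resolution $e^{-u}$ is measured by
\begin{equation}\label{eq:entropy}
\Hh(u)=\sum_j(u-\log w_j)_+=\int_0^u\#\{j:\log w_j\le t\}\,dt\sim\frac{u^{\nu+1}}{(\nu+1)\rho^\nu}.
\end{equation}

\begin{assumption}\label{ass}
We have $x\in K$, and there are $C_0,\sigma>0$ and $s>1$ such that the following holds for $W=H$ and for $W=K$.
\begin{enumerate}
\item $S$ is a strongly continuous semigroup on $W$ with $\norm{S_t}_W\le e^{C_0t}$. Each $e_j$ lies in the domain of its generator, and $\norm{Ae_j}_W\le C_0j^{C_0}\norm{e_j}_W$.
\item $\alpha,\beta_1,\dots,\beta_d$ are smooth maps $W\to W$ with bounded derivatives of every order $r\ge1$. For $W=H$ the $r$-th derivatives are bounded by $C_0(r!)^s$.
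\item $\sum_{i=1}^d\ip{D\beta_i(y)v}{v}_W^2\le\sigma^2\norm{v}_W^4$ for all $y,v\in W$.
\end{enumerate}
\end{assumption}

The class $\F$ of test functions consists of the smooth $f:H\to\R$ with
\[
\abs{f(0)}\le1,\qquad \norm{D^rf(y)}\le(r!)^s\quad(r\ge1,\ y\in H).
\]

\begin{remark}
Condition (2) is a quantitative form of the assumption in \cite{BT}, with $K$ in place of the domains of the powers of $A$. A bound $C^r(r!)^{s'}$ with $s'<s$ implies a bound $C'(r!)^s$. Hence all Gevrey data are covered, up to a constant factor in $f$. Condition (3) holds if $\sigma^2$ is the sum of the squared Lipschitz constants of the $\beta_i$. We assume no ellipticity, no bracket condition and no smoothing by $S$.
\end{remark}

\begin{definition}
An algorithm works with real numbers. Each of the following has unit cost:
\begin{itemize}
\item an arithmetic operation, a comparison, or a value of $\exp$ or $\log$;
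\item reading $w_j$, $x_j$ or $\ip{Ae_i}{e_j}$;
\item evaluating, at a point of some $H_M$, the function $f$, or one coordinate of a vector field or of one of its partial derivatives;
\item for randomized algorithms, drawing a uniform random number.
\end{itemize}
The cost of an algorithm is its largest total cost over all $f\in\F$ and all draws. Its error is the supremum over $f\in\F$ of the root mean square distance between its output and $E(f(X_T))$. For a given equation, $\cdet(\eps)$ and $\cran(\eps)$ are the least costs of deterministic and of randomized algorithms with error at most $\eps$.
\end{definition}

Throughout, $L=\log(1/\eps)$. The letter $C$ denotes constants which may depend on the equation, on $T$ and on a fixed cubature formula. They do not depend on $\eps$, on $f\in\F$ or on the discretization parameters.

\section{The case of finitely many modes}\label{sec:modes}

For $M\ge2$ put $A_M=\Pi_MA|_{H_M}$ and consider the equation
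\begin{equation}\label{eq:gal}
dY_t=(A_MY_t+\Pi_M\alpha(Y_t))\,dt+\sum_{i=1}^d\Pi_M\beta_i(Y_t)\,dB^i_t
\end{equation}
on $H_M$. We denote by $Y^y$ its solution started at $y$, by $P_t$ its semigroup and by $\LL$ its generator. Let $V$ be any of $\Pi_M\alpha,\Pi_M\beta_1,\dots,\Pi_M\beta_d$. Assumption~\ref{ass} implies, for $W\in\{H,K\}$ and $y,v\in H_M$,
\begin{equation}\label{eq:cond}
\begin{gathered}
\ip{A_My}{y}_W\le C\norm{y}_W^2,\qquad\norm{A_M}_W\le CM^C,\qquad\norm{\Pi_Mx}_K\le C,\\
\norm{V(0)}_W+\norm{DV(y)}_W\le C,\qquad\norm{D^rV(y)}_W\le c_rM^{Cr},\\
\textstyle\sum_i\ip{\Pi_MD\beta_i(y)v}{v}_W^2\le\sigma^2\norm{v}_W^4.
\end{gathered}
\end{equation}
Here the $c_r$ do not depend on $M$, and $c_r\le C(r!)^s$ if $W=H$. The factor $M^{Cr}$ is allowed only for the sake of Theorem~\ref{thm:local}.

\begin{lemma}\label{lem:gal}
Under Assumption~\ref{ass}, the choice $M=\lceil L^{\nu+1}\rceil$ gives
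\[
\abs{E(f(X_T))-P_Tf(\Pi_Mx)}\le C\eps^2\qquad(f\in\F).
\]
\end{lemma}

\begin{proof}
Put $r_M=\sum_{j>M}j^{C_0}/w_j$, so that $r_M\le C\eps^2$. Since $A$ is closed and $\abs{y_j}\le\norm{y}_K/w_j$, the space $K$ embeds into the domain of $A$, and
\[
\norm{(1-\Pi_M)y}+\norm{A(1-\Pi_M)y}\le Cr_M\norm{y}_K .
\]
The coefficients are Lipschitz on $K$, so $\sup_{t\le T}E\norm{X_t}_K^2<\infty$ by \cite{DZ}. In particular $X$ is a strong solution in $H$. With $Y=Y^{\Pi_Mx}$, the process $Z=\Pi_MX-Y$ has drift
\[
A_MZ+\Pi_MA(1-\Pi_M)X+\Pi_M(\alpha(X)-\alpha(Y))
\]
and diffusion coefficients $\Pi_M(\beta_i(X)-\beta_i(Y))$. Moreover $\norm{X-Y}\le\norm{Z}+Cr_M\norm{X}_K$. It\^o's formula for $\norm{Z}^2$ and Gronwall's lemma give $E\norm{X_T-Y_T}^2\le Cr_M^2$. Finally, $f$ is $1$-Lipschitz.
\end{proof}

The rest of this section uses only \eqref{eq:cond}, and we drop $\Pi_M$ in front of the vector fields. It\^o's formula gives $E\norm{Y^y_t}^q\le C_q(1+\norm{y})^q$ for $t\le T$. Hence $\abs{P_tf(y)}\le C(1+\norm{y})$.

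\begin{proposition}[Growth of derivatives]\label{prop:der}
For $k\ge1$, $t\le T$, $f\in\F$ and $y,v\in H_M$ with $\norm{v}=1$,
\[
\frac1{k!}\abs{D^kP_tf(y)(v,\dots,v)}\le\exp\Bigl(\tfrac12\sigma^2k^2t+Ck\log(kM)\Bigr).
\]
\end{proposition}

\begin{proof}
Let $J_j(t)$ be the $j$-th Taylor coefficient of $\theta\mapsto Y^{y+\theta v}_t$ at $\theta=0$. These coefficients exist, have all moments, and solve the formally differentiated equations \cite{Kun}. Thus $J_1(0)=v$, $J_j(0)=0$ for $j\ge2$, and
\begin{gather*}
dJ_j=(A_MJ_j+D\alpha(Y)J_j+G_j^\alpha)\,dt+\sum_i(D\beta_i(Y)J_j+G_j^{\beta_i})\,dB^i,\\
G_j^V=\sum_{r=2}^j\frac1{r!}\sum_{j_1+\dots+j_r=j}D^rV(Y)(J_{j_1},\dots,J_{j_r}),
\end{gather*}
where $j_1,\dots,j_r\ge1$. Put $b=k^{s-1}M^C\ge1$. For $1\le r\le k$ we have $\norm{D^rV}/r!\le Cb^r$ and $\norm{D^rf}/r!\le b^r$. Hence, for $j\le k$,
\begin{equation}\label{eq:g}
g_j:=\norm{G_j^\alpha}+\Bigl(\sum_i\norm{G_j^{\beta_i}}^2\Bigr)^{1/2}\le C\sum_{r=2}^jb^r\sum_{j_1+\dots+j_r=j}\norm{J_{j_1}}\cdots\norm{J_{j_r}}.
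\end{equation}

If $dJ=u_0\,dt+\sum_iu_i\,dB^i$ and $q\ge2$, then the drift of $\norm{J}^q$ is
\[
q\norm{J}^{q-2}\Bigl(\ip{J}{u_0}+\tfrac12\sum_{i\ge1}\norm{u_i}^2\Bigr)+\tfrac12q(q-2)\norm{J}^{q-4}\sum_{i\ge1}\ip{J}{u_i}^2.
\]
For $J=J_1$ this is at most $(\frac12\sigma^2q^2+C_1q)\norm{J_1}^q$ by \eqref{eq:cond}. For $J=J_j$ with $j\ge2$ we use $\sum_i\ip{J}{u_i}^2\le2\sigma^2\norm{J}^4+2\norm{J}^2g_j^2$. The drift is then at most
\begin{multline}\label{eq:drift}
(\sigma^2q^2+Cq)\norm{J}^q+\norm{J}^{q-1}qg_j+\norm{J}^{q-2}(qg_j)^2\\
\le(\sigma^2q^2+C_1q)\norm{J}^q+2(qg_j)^q,
\end{multline}
after enlarging $C_1$. Put
\[
\lambda=\tfrac12\sigma^2(k+1)+C_1,\qquad\Xi_j=\sup_{t\le T}e^{-j\lambda t}\norm{J_j(t)},\qquad a_j=\norm{\Xi_j}_{L^{k/j}(\Omega)}.
\]
The process $(e^{-\lambda t}\norm{J_1})^{k+1}$ is a nonnegative supermartingale started at $1$. Therefore $P(\Xi_1>u)\le u^{-k-1}$, so $E(\Xi_1^k)\le k+1$ and $a_1\le2$.

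Now let $2\le j\le k$ and $q=2k/j\in[2,k]$. Then
\[
\sigma^2q+C_1\le\sigma^2k+C_1\le j\lambda,
\]
so the factor $2$ lost in \eqref{eq:drift} does no harm. By \eqref{eq:drift}, localization and Fatou's lemma, the processes
\[
Z_t=(e^{-j\lambda t}\norm{J_j(t)})^q,\qquad I_t=2\int_0^t(qe^{-j\lambda u}g_j(u))^q\,du
\]
satisfy $E(Z_\tau)\le E(I_\tau)$ for all stopping times $\tau\le T$. Lenglart's inequality \cite[Proposition IV.4.7]{RY} states that this implies $E(\sup_{t\le T}Z_t^{1/2})\le3E(I_T^{1/2})$. As $q/2=k/j\ge1$, we get
\[
a_j\le Ck\,\Bigl\lVert\sup_{t\le T}e^{-j\lambda t}g_j(t)\Bigr\rVert_{L^{k/j}(\Omega)}\le C_2k\sum_{r=2}^jb^r\sum_{j_1+\dots+j_r=j}a_{j_1}\cdots a_{j_r}
\]
with $C_2\ge1$. The second step uses \eqref{eq:g} and H\"older's inequality with the exponents $k/j_1,\dots,k/j_r$.

Put $\Gamma=4C_2b^2k^2$. We claim that $a_j\le2\Gamma^{j-1}$ for $j\le k$. The inner sum has $\binom{j-1}{r-1}\le k^{r-1}$ terms, so induction gives
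\[
a_j\le2C_2kb\,\Gamma^{j-1}\sum_{r\ge2}(2bk/\Gamma)^{r-1}\le8C_2b^2k^2\,\Gamma^{j-2}=2\Gamma^{j-1}.
\]
Finally we apply the chain rule to $E(f(Y_t^{y+\theta v}))$ and use H\"older's inequality once more. The left-hand side of the assertion is at most
\[
e^{k\lambda t}\sum_{r=1}^k\binom{k-1}{r-1}(2b)^r\Gamma^{k-r}\le e^{k\lambda t}(2b+\Gamma)^k.\qedhere
\]
\end{proof}

We turn to the time step, in the notation of \cite{BT}. Put $\beta_0(y)=A_My+\alpha(y)-\frac12\sum_iD\beta_i(y)\beta_i(y)$ and regard vector fields as differential operators, so that $\LL=\beta_0+\frac12\sum_i\beta_i^2$. For a word $I=(i_1,\dots,i_r)$ in $\{0,\dots,d\}$, possibly empty, put $\beta_I=\beta_{i_1}\cdots\beta_{i_r}$. Its degree $\deg I$ is its length with zeros counted twice. Let $B^I_h$ be the iterated Stratonovich integral over $[0,h]$, with $B^0_t=t$. Let $B^I_h(\omega)$ be the same integral along a path $\omega$, with $\omega^0(t)=t$.

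Fix an odd $m\ge3$. By \cite{LV} there are positive weights $\lambda_1,\dots,\lambda_N$ with sum $1$ and paths $\widetilde\omega_l$ of bounded variation on $[0,1]$ such that the rescaled paths $\omega_l(t)=\sqrt h\,\widetilde\omega_l(t/h)$ satisfy $\sum_l\lambda_lB^I_h(\omega_l)=E(B^I_h)$ for $\deg I\le m$. The formula for the expected signature of Brownian motion, also in \cite{LV}, then yields
\begin{equation}\label{eq:cub}
\sum_l\lambda_l\sum_{\deg I\le m}B^I_h(\omega_l)\,\beta_I=\sum_{j\le(m-1)/2}\frac{h^j}{j!}\LL^j.
\end{equation}
We solve the differential equation along $\omega_l$ by one Taylor step and put
\[
\Psi_l(y)=\sum_{\deg I\le m}B^I_h(\omega_l)\,(\beta_I\,\id)(y),\qquad Qv=\sum_l\lambda_l\,v\circ\Psi_l.
\]
Computing $\Psi_l(y)$ takes at most $CM^C$ operations. For an integer $k\ge2$ let
\[
U(y)=(k^2+\norm{y}_K^2)^{1/2}.
\]

\begin{proposition}[One step]\label{prop:step}
There is a constant $c\ge1$ with the following property. Let $R\ge1$, $\Theta=c(MR)^c$, and let $h\le T$ satisfy $\Theta\sqrt h\le1$. Then for $y\in H_M$ with $U(y)\le R$, $t\le T$ and $f\in\F$,
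\begin{gather}
\abs{QP_tf(y)-P_{t+h}f(y)}\le\Theta h^{(m+1)/2},\label{eq:local}\\
Q(U^k)(y)\le\exp\bigl(h(\tfrac12\sigma^2k^2+Ck)\bigr)\,U(y)^k.\label{eq:lyap}
\end{gather}
\end{proposition}

\begin{proof}
In this proof $O(\cdot)$ hides a factor $C(MR)^C$, and $c$ is chosen so that $\Theta$ exceeds all these factors. Put $v=P_tf$. By Proposition~\ref{prop:der} and polarization, the derivatives of $v$ of orders $1,\dots,m+2$ are bounded by $CM^C$. By \eqref{eq:cond}, for nonempty words with $\deg I\le m+2$ and $W\in\{H,K\}$,
\begin{equation}\label{eq:words}
\abs{\beta_Iv(z)}\le CM^C(1+\norm{z})^{m+2},\qquad\norm{(\beta_I\,\id)(z)}_W\le CM^C(1+\norm{z}_W)^{m+2}.
\end{equation}
Let $z_l$ solve $dz_l=\sum_{i=0}^d\beta_i(z_l)\,d\omega^i_l$ with $z_l(0)=y$. Gronwall's lemma gives $\norm{z_l}\le CR$ on $[0,h]$. In Taylor's formula along $\omega_l$, the remainder consists of iterated integrals over words of degree $m+1$ and $m+2$. Applying the formula to $v$ and to $\id$, we find
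\begin{align*}
v(z_l(h))&=\sum_{\deg I\le m}B^I_h(\omega_l)\beta_Iv(y)+O(h^{(m+1)/2}),\\
z_l(h)&=\Psi_l(y)+O(h^{(m+1)/2}).
\end{align*}
By \eqref{eq:cub}, $Qv(y)=\sum_{j\le(m-1)/2}h^j\LL^jv(y)/j!+O(h^{(m+1)/2})$. The same expansion holds for $P_hv(y)$, by iterating Dynkin's formula and using \eqref{eq:words} with the moment bound for $Y^y$. This proves \eqref{eq:local}.

Put $\Delta_l=\Psi_l(y)-y$. In the norm of $K$, \eqref{eq:words} and \eqref{eq:cub} give
\[
\Delta_l=\sum_{i\ge1}B_h^{(i)}(\omega_l)\beta_i(y)+O(h),\qquad\sum_l\lambda_l\Delta_l=h(A_My+\alpha(y))+O(h^{3/2}).
\]
In particular $\Delta_l=O(\sqrt h)$, so $\norm{\Delta_l}_K\le1$. Since $B^{(i)}B^{(j)}=B^{(i,j)}+B^{(j,i)}$, we also have $\sum_l\lambda_lB_h^{(i)}(\omega_l)B_h^{(j)}(\omega_l)=h\delta_{ij}$ for $i,j\ge1$. Because $U\ge k$, the first three derivatives of $U^k$ on $K$ are bounded by $CU^k$. Moreover $U(z)^k\le eU(y)^k$ if $\norm{z-y}_K\le1$. Taylor's formula therefore gives
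\[
Q(U^k)(y)=U(y)^k+h\,\LL(U^k)(y)+O(h^{3/2})\,U(y)^k,
\]
and the last term is at most $hU(y)^k$. Writing $\beta_i(y)=\beta_i(0)+\int_0^1D\beta_i(\theta y)y\,d\theta$, we obtain from \eqref{eq:cond}
\[
\Bigl(\sum_i\ip{y}{\beta_i(y)}_K^2\Bigr)^{1/2}\le\sigma\norm{y}_K^2+C\norm{y}_K\le(\sigma+C/k)\,U(y)^2.
\]
Consequently
\[
\LL(U^k)\le CkU^k+\tfrac12k(k-2)U^{k-4}\sum_i\ip{y}{\beta_i}_K^2\le(\tfrac12\sigma^2k^2+Ck)U^k,
\]
which proves \eqref{eq:lyap}.
\end{proof}

\section{The recombined cubature method}\label{sec:method}

We first recall the reduction step of \cite{LL} and its unbiased form \cite{DT}. We write $\mu(\varphi)$ for $\int\varphi\,d\mu$.

\begin{lemma}\label{lem:red}
Let $\mu$ be a positive measure with finitely many atoms. Let $\varphi_1=1,\varphi_2,\dots,\varphi_q$ be functions with known values at the atoms. With at most $Cq^3$ operations per atom one can find a positive measure $\mu'$, carried by at most $q$ of the atoms, with $\mu'(\varphi_j)=\mu(\varphi_j)$ for all $j$. A randomized version has in addition $E(\mu')=\mu$.
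\end{lemma}

\begin{proof}
Take $q+1$ atoms, with vector of weights $a$. By Gaussian elimination find a signed measure $\gamma\ne0$ on them which annihilates all $\varphi_j$. It has entries of both signs, since $\varphi_1=1$. Let $t_\pm>0$ be maximal with $a\pm t_\pm\gamma\ge0$. Replacing $a$ by $a+t_+\gamma$ or by $a-t_-\gamma$ removes an atom. In the randomized version choose the first with probability $t_-/(t_++t_-)$, which preserves the mean. Repeat until at most $q$ atoms remain.
\end{proof}

Fix $\eta\in(0,1)$ and a cubature formula of odd degree $m\ge1+4/\eta$. The method has integer parameters $M,k,n$, depending on $\eps$, with
\begin{equation}\label{eq:range}
2\le M\le L^C,\qquad L^{1/C}\le k\le C\sqrt L,\qquad1\le n\le\eps^{-C}.
\end{equation}
We put
\[
p=\lceil\eps^{-\eta}\rceil,\qquad h=T/p,\qquad\ell=\sigma^2Tk,\qquad R=e^\ell\eps^{-3/k}.
\]
Then $R$, $\Theta$ and $(M+1)^k$ are all of size $\eps^{-o(1)}$. We take $\eps$ so small that $\Theta\sqrt h\le1$ and $U(\Pi_Mx)\le R$.

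For each integer $0\le a\le\log R$, tile $H_M$ by half-open cubes of side $\delta_a=e^{a-\ell}/\sqrt M$ centred at the points of $\delta_a\mathbb{Z}^M$. A \emph{patch} is the intersection of such a cube with the shell $\{e^a\le U<e^{a+1}\}$. The diameter of a patch in $H$ satisfies
\begin{equation}\label{eq:diam}
\operatorname{diam}\le e^{-\ell}U(y)\qquad\text{for every point $y$ of the patch.}
\end{equation}
Put $\xi=e^{\ell+1}\sqrt M$. On the shell we have $\abs{y_j}<\delta_a\xi/w_j$. So the $j$-th coordinate of the centre of the cube is $0$ if $w_j\ge2\xi$, and otherwise it takes at most $2\xi/w_j+2\le6\xi/w_j$ values. The number of nonempty patches is therefore at most
\begin{equation}\label{eq:count}
\NN=(1+\log R)\prod_{j\le M}\max(1,6\xi/w_j).
\end{equation}

Starting from $\mu_0=\delta_{\Pi_Mx}$, we obtain $\mu_r$ from $\mu_{r-1}$ for $r=1,\dots,p$ as follows.
\begin{enumerate}
\item \emph{Branch.} Replace each atom $y$ of weight $\lambda$ by the atoms $\Psi_l(y)$ of weights $\lambda\lambda_l$. Call the result $\widetilde\mu_r$.
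\item \emph{Discard} the atoms with $U>R$.
\item \emph{Group.} The load of a set of atoms is the integral of $U^k$ over it. Go through the atoms of each patch in turn. Add an atom to the current group if the load of the group stays at most $\widetilde\mu_r(U^k)/n$, and open a new group otherwise.
\item \emph{Reduce} each group by Lemma~\ref{lem:red}, preserving the integrals of $U^k$ and of all polynomials on $H_M$ of degree less than $k$. The sum of the reduced measures is $\mu_r$.
\end{enumerate}
The output is $\mu_p(f)$. In the deterministic method $n=1$, so that the groups are the patches. In the randomized method the reductions are unbiased and use independent random numbers. In both cases $\mu_p$ is a positive measure of mass at most $1$ on leaves of the cubature tree, and it does not depend on $f$.

\begin{proposition}\label{prop:alg}
Assume \eqref{eq:cond} and \eqref{eq:range}. As $\eps\to0$, the cost of either method is at most $\eps^{-\eta-o(1)}(\NN+n)$. There is a number $\EE=\exp(-(\frac12-o(1))\sigma^2Tk^2)$ such that, uniformly in $f\in\F$, the root mean square of $\mu_p(f)-P_Tf(\Pi_Mx)$ is at most
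\[
o(\eps)+p\,\EE\quad\text{(deterministic)},\qquad o(\eps)+\sqrt{p/n}\;\EE\quad\text{(randomized)}.
\]
\end{proposition}

\begin{proof}
Two consecutive groups of a patch have a joint load above $\widetilde\mu_r(U^k)/n$. Hence there are at most $\NN+2n$ groups. At most $(M+1)^k$ functions are preserved, so $\mu_r$ has at most $(M+1)^k(\NN+2n)$ atoms. Branching, locating the patch by bisection, sorting and reducing each take $\eps^{-o(1)}$ operations per atom. This proves the bound on the cost.

Step (2) does not increase the integral of $U^k$, and step (4) preserves it. So \eqref{eq:lyap} and $U(\Pi_Mx)\le k+C$ give, for every outcome of the draws,
\[
\widetilde\mu_r(U^k)\le\exp\bigl(\tfrac12\sigma^2k^2rh+Ck\log(kM)\bigr).
\]
Put $v_r=P_{T-rh}f$. Proposition~\ref{prop:der} bounds the $k$-th Taylor coefficients of $v_r$ in unit directions by
\[
d_r=\exp\bigl(\tfrac12\sigma^2k^2(T-rh)+Ck\log(kM)\bigr)\ge1.
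\]
In the product of the two bounds the past $rh$ and the future $T-rh$ add up to $T$. Since $k\ell=\sigma^2Tk^2$,
\begin{equation}\label{eq:product}
2d_re^{-k\ell}\,\widetilde\mu_r(U^k)\le\EE:=\exp\bigl(-\tfrac12\sigma^2Tk^2+Ck\log(kM)\bigr).
\end{equation}
By \eqref{eq:range}, $\EE$ has the stated form. In particular $\EE\le1$ for small $\eps$.

The error is the sum over $r$ of
\[
\mu_r(v_r)-\mu_{r-1}(v_{r-1})=\mu_{r-1}(Qv_r-P_hv_r)-\widetilde\mu_r(v_r1_{U>R})+\sum_G\zeta_{r,G}.
\]
Here $G$ runs over the groups, $\mu_G$ and $\mu_G'$ are the measures on $G$ before and after reduction, and $\zeta_{r,G}=(\mu'_G-\mu_G)(v_r)$. By \eqref{eq:local} the first terms add up to at most $T\Theta h^{(m-1)/2}\le\eps^{2-o(1)}$. Since $\abs{v_r}\le CU$, each second term is at most $CR^{1-k}\widetilde\mu_r(U^k)\le CR\eps^3\EE$. So these terms also add up to $o(\eps)$.

Expand $v_r$ to degree $k-1$ around an atom of $G$. The Taylor polynomial does not contribute to $\zeta_{r,G}$, and $\mu_G,\mu_G'$ have the same mass. By \eqref{eq:diam},
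\[
\abs{\zeta_{r,G}}\le2d_r(\operatorname{diam}G)^k\mu_G(1)\le2d_re^{-k\ell}\mu_G(U^k).
\]
With \eqref{eq:product} we get $\sum_G\abs{\zeta_{r,G}}\le\EE$, which proves the deterministic bound.

A group with one atom is left unchanged, and every other group has load at most $\widetilde\mu_r(U^k)/n$. Hence $\abs{\zeta_{r,G}}\le\EE/n$ and $\sum_G\zeta_{r,G}^2\le\EE^2/n$. In the randomized method the $\zeta_{r,G}$ are centred and independent given the earlier steps. Their total sum therefore has second moment at most $p\EE^2/n$.
\end{proof}

\begin{theorem}\label{thm:upper}
Let Assumption~\ref{ass} hold, and put $\kappa=\sigma^2T/\rho$. As $\eps\to0$,
\begin{align*}
\log\cdet(\eps)&\le(1+o(1))\,\frac{(2\sigma^2TL)^{(\nu+1)/2}}{(\nu+1)\rho^\nu},\\
\log\cran(\eps)&\le(1+o(1))\,L\cdot\begin{cases}2\kappa/(2+\kappa)&\text{if }\nu=1,\\2&\text{if }\nu>1.\end{cases}
\end{align*}
In particular $\cdet(\eps)\le\eps^{-\kappa-o(1)}$ for $\nu=1$. The bounds are achieved by the recombined cubature method.
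\end{theorem}

\begin{proof}
Take $M$ from Lemma~\ref{lem:gal}. Since $\log(6\xi)\sim\ell$, \eqref{eq:count} and \eqref{eq:entropy} give
\[
\log\NN\le(1+o(1))\frac{\ell^{\nu+1}}{(\nu+1)\rho^\nu}.
\]
For fixed $\vartheta>0$, the choice $k=\lceil(2\vartheta L/\sigma^2T)^{1/2}\rceil$ yields $\EE=\eps^{\vartheta-o(1)}$ and $\ell^2\sim2\vartheta\sigma^2TL$. For $\nu=1$ it yields $\NN\le\eps^{-\kappa\vartheta-o(1)}$.

For the deterministic method take $\vartheta=1+2\eta$. Then $p\EE=o(\eps)$, and the cost is at most $\eps^{-\eta-o(1)}\NN$.

For the randomized method with $\nu=1$ take $\vartheta=2/(2+\kappa)$ and $n=\lceil\eps^{-\kappa\vartheta-2\eta}\rceil$. As $\vartheta+\kappa\vartheta/2=1$, we have $\sqrt{p/n}\,\EE=\eps^{1+\eta/2-o(1)}$. The cost is at most $\eps^{-\kappa\vartheta-3\eta-o(1)}$.

For the randomized method with $\nu>1$ take $k=\lceil L^{1/(\nu+2)}\rceil$ and $n=\lceil\eps^{-2-2\eta}\rceil$. Then $\NN=\eps^{-o(1)}$ and $\sqrt{p/n}\,\EE=o(\eps)$. The cost is at most $\eps^{-2-3\eta-o(1)}$.

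In all three cases the error is $o(\eps)$, and $\eta$ is arbitrary.
\end{proof}

\begin{remark}
If the noise is additive, or if all $D\beta_i(y)$ are skew-symmetric on $H$ and on $K$, then every $\sigma>0$ is admissible. For $\nu=1$ the deterministic method then converges faster than any power of its cost.
\end{remark}

\section{The optimality of the method}\label{sec:lower}

Let $\rho>0$ and $\nu\ge1$ be arbitrary, and take any weights as in Section~\ref{sec:setting} with $w_{2j-1}=w_{2j}$. Define
\[
Ae_{2j-1}=j^3e_{2j},\qquad Ae_{2j}=-j^3e_{2j-1},\qquad\phi=\sum_j\frac{e_{2j-1}}{jw_{2j}}\in K.
\]
Then $S$ is a group of isometries of $H$ and of $K$. In the trigonometric basis of the mean-zero functions on the circle, $A$ is the Airy operator $\partial_u^3$. On a torus of higher dimension it is a Fourier multiplier. The equation
\begin{equation}\label{eq:hard}
dX_t=AX_t\,dt+\phi\,dB^1_t+\sigma X_t\,dB^2_t,\qquad X_0=0,
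\end{equation}
satisfies Assumption~\ref{ass}. Conditionally on $B^2$, its solution is the Wiener integral
\begin{equation}\label{eq:rep}
X_T=\int_0^TZ_t\,S_{T-t}\phi\,dB^1_t,
\end{equation}
where $Z_t=\exp(\sigma(B^2_T-B^2_t)-\frac12\sigma^2(T-t))$.

In this section and the next, an algorithm may know the equation completely and compute free of charge. We count only its queries. A query returns $f$ and all its derivatives at one point of $H$, and the points may be chosen adaptively.

\begin{proposition}\label{prop:lower}
Let $X_T$ be given by \eqref{eq:rep}, where $Z$ is any measurable positive process with bounded paths which is independent of $B^1$. Fix $\tau\in(0,T)$ and $\eta\in(0,1)$, and put $\Omega_\ell=\{\inf_{t\le\tau}Z_t\ge e^\ell\}$. If $\ell$ is large and $1\le n\le\exp((1-\eta)\Hh(\ell))$, then every algorithm with at most $n$ queries has error at least
\[
\frac{P(\Omega_\ell)}{16}\quad\text{(deterministic)},\qquad\frac{P(\Omega_\ell)}{16\sqrt n}\quad\text{(randomized)}.
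\]
\end{proposition}

\begin{proof}
We may assume $P(\Omega_\ell)>0$.

\emph{Step 1: the law is spread out on $\Omega_\ell$.} We use an elementary case of Ingham's inequality. Fix an integer $j_0\ge1+16/\tau$. For distinct integers $j,j'$ we have $\abs{j^3-j'^3}\ge j'^2/2$. Hence
\[
\sum_{\abs{j'}\ge j_0,\ j'\ne j}\frac{2}{\abs{j^3-j'^3}}\le\frac8{j_0-1}\le\frac\tau2.
\]
Expanding the square, we obtain for finite sums
\[
\int_{T-\tau}^T\Bigl\lvert\sum_{\abs j\ge j_0}c_je^{\mathrm{i}j^3t}\Bigr\rvert^2dt\ge\frac\tau2\sum_{\abs j\ge j_0}\abs{c_j}^2.
\]
Let $\mathcal J=\{i\ge2j_0-1:\log w_i\le\ell\}$ and $J=\#\mathcal J$. Both $J$ and the indices in $\mathcal J$ are $O(\ell^\nu)$. For $v$ in the span of $(e_i)_{i\in\mathcal J}$, the function $t\mapsto\ip{S_t\phi}{v}$ is a sum of the above type, with $c_{\pm j}=(v_{2j-1}\mp\mathrm{i}v_{2j})/(2jw_{2j})$. Given $Z$, the vector $\bar X=(\ip{X_T}{e_i})_{i\in\mathcal J}$ is Gaussian, and on $\Omega_\ell$
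\[
\operatorname{Var}(\ip{X_T}{v}\mid Z)=\int_0^TZ_t^2\ip{S_{T-t}\phi}{v}^2\,dt\ge\frac\tau4\,e^{2\ell}\sum_{i\in\mathcal J}\frac{v_i^2}{(iw_i)^2}.
\]
On $\Omega_\ell$ the conditional density of $\bar X$ is therefore bounded by
\begin{equation}\label{eq:dens}
\prod_{i\in\mathcal J}C_\tau\,i\,w_ie^{-\ell}=\exp\bigl(-\Hh(\ell)+O(\ell^\nu\log\ell)\bigr).
\end{equation}

\emph{Step 2: test functions.} Since $s>1$, there is a smooth $\chi:\R\to[0,1]$ with $\chi=0$ on $(-\infty,\frac12]$, $\chi=1$ on $[1,\infty)$ and $\abs{\chi^{(r)}}\le c_0^r(r!)^s$. Put $b=c_0J$ and $\Lambda=4Jb$. On the cube $[0,\Lambda]^{\mathcal J}$ define
\[
\psi(y)=\prod_{i\in\mathcal J}\chi\bigl(\min(y_i,\Lambda-y_i)/b\bigr).
\]
Each of its $J^r$ partial derivatives of order $r$ is bounded by $J^{-r}(r!)^s$, so $\norm{D^r\psi}\le(r!)^s$. The function $\psi$ vanishes near the boundary of the cube. It equals $1$ on a fraction at least $(1-2b/\Lambda)^J\ge\frac12$ of the volume.

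Tile $\R^{\mathcal J}$ by translates $\mathsf c$ of the cube, and let $\psi_{\mathsf c}$ be the translates of $\psi$, extended by zero. Every finite sum of distinct $\psi_{\mathsf c}$ with signs $\pm1$, regarded as a function on $H$, belongs to $\F$. Put $m_{\mathsf c}=E(1_{\Omega_\ell}\psi_{\mathsf c}(\bar X))$. By averaging over shifts, we can position the tiling so that $\sum_{\mathsf c}m_{\mathsf c}\ge P(\Omega_\ell)/2$. Moreover $\log\Lambda^J=O(\ell^\nu\log\ell)=o(\Hh(\ell))$. Thus \eqref{eq:dens} gives $m_{\mathsf c}\le\mathsf m:=P(\Omega_\ell)/(16n)$ for large $\ell$.

We can therefore select $2n$ disjoint finite families of cubes such that $\sum m_{\mathsf c}$ lies in $[\mathsf m,2\mathsf m]$ for each family. Summing the $\psi_{\mathsf c}$ over each family gives functions $f_1,\dots,f_{2n}$ with disjoint supports and $E(f_j(X_T))\ge\mathsf m$.

\emph{Step 3: Bakhvalov's argument.} Consider the inputs $f=\sum_j\theta_jf_j\in\F$ with $\theta_j=\pm1$. A query reveals at most one sign, so at least $n$ signs remain hidden. A deterministic algorithm gives the same output whether the hidden signs are all $+1$ or all $-1$. Its error is thus at least $n\mathsf m$.

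For a randomized algorithm choose the signs independently and uniformly. Given the draws of the algorithm and the revealed signs, the hidden signs are still independent and uniform. So the target value has conditional variance at least $n\mathsf m^2$. For some choice of signs the mean square error is therefore at least $n\mathsf m^2$.
\end{proof}

\begin{theorem}\label{thm:lower}
For equation \eqref{eq:hard}, both inequalities of Theorem~\ref{thm:upper} are equalities. The lower bounds hold even if only queries are counted.
\end{theorem}

\begin{proof}
The event $\Omega_\ell$ occurs if $\sup_{t\le\tau}\abs{B^2_t}\le1$ and $B^2_T-B^2_\tau\ge\ell/\sigma+2+\sigma T/2$. These two events are independent, so
\[
P(\Omega_\ell)\ge\exp\Bigl(-(1+o(1))\frac{\ell^2}{2\sigma^2(T-\tau)}\Bigr).
\]
For $\vartheta>0$ choose $\ell^2=2\vartheta(1-\eta)\sigma^2(T-\tau)L$ and $n=\lfloor\exp((1-\eta)\Hh(\ell))\rfloor$. Then $P(\Omega_\ell)\ge\eps^{\vartheta(1-\eta)+o(1)}$.

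With $\vartheta=1$ we have $P(\Omega_\ell)/16>\eps$ for small $\eps$, so $\cdet(\eps)>n$. By \eqref{eq:entropy}, letting $\eta,\tau\to0$ gives the deterministic bound.

For $\nu=1$ take $\vartheta=2/(2+\kappa)$. Then
\[
\log n\sim(1-\eta)^2(1-\tau/T)\kappa\vartheta L,
\]
and so $P(\Omega_\ell)/(16\sqrt n)\ge\eps^{1-\vartheta\eta+o(1)}>\eps$. Hence $\cran(\eps)>n$, and again we let $\eta,\tau\to0$.

For $\nu>1$ take instead $\ell=L^\theta$ with $1/(\nu+1)<\theta<1/2$. Then $P(\Omega_\ell)=\eps^{o(1)}$ and $\Hh(\ell)/L\to\infty$. Proposition~\ref{prop:lower} applies with $n=\lfloor\eps^{-2+\eta}\rfloor$ and gives $\cran(\eps)>n$.
\end{proof}

Theorems~\ref{thm:upper} and \ref{thm:lower} together prove \eqref{eq:main}. A particular equation of the class can of course be cheaper than \eqref{eq:hard}.

\begin{remark}
Dispersion is not essential. For the transport operator $A=c\,\partial_u$ on the circle, the exponentials in Step~1 are exactly orthogonal if $\tau=2\pi/c$. For $cT>2\pi$ the lower bounds then hold with $T-2\pi/c$ in place of $T$.
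\end{remark}

\section{The cost in the presence of jumps}\label{sec:jumps}

The method of \cite{BT} also covers compound Poisson drivers. We show that polynomial cost does not extend to this case. Keep $A$ and $\phi$ as in Section~\ref{sec:lower}, let $N_t$ be a standard Poisson process independent of $B^1$, and consider
\begin{equation}\label{eq:jump}
dX_t=AX_t\,dt+\phi\,dB^1_t+X_{t-}\,dN_t,\qquad X_0=0.
\end{equation}
Without the last term the noise is additive, and for $\nu=1$ the cost is $\eps^{-o(1)}$.

\begin{theorem}
For equation \eqref{eq:jump} and every $\nu\ge1$ there is $c>0$ such that, as $\eps\to0$,
\[
\log\cdet(\eps)\ge c\,(L/\log L)^{\nu+1},\qquad\cran(\eps)\ge\eps^{-2+o(1)}.
\]
\end{theorem}

\begin{proof}
The representation \eqref{eq:rep} holds with $Z_t=2^{N_T-N_t}$. For $\tau=T/2$ and large $\ell$,
\[
P(\Omega_\ell)=P(N_T-N_\tau\ge\ell/\log2)\ge\exp(-C\ell\log\ell).
\]
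If $\ell=c'L/\log L$ with $c'$ small, then $P(\Omega_\ell)>16\eps$. Proposition~\ref{prop:lower} and \eqref{eq:entropy} give the first claim. If $\ell=L^{2/3}$, then $P(\Omega_\ell)=\eps^{o(1)}$ and $\Hh(\ell)/L\to\infty$. This gives the second claim, as in the last case of Theorem~\ref{thm:lower}.
\end{proof}

\section{Examples}\label{sec:examples}

\begin{example}[Equations on a torus]
Let $\T=\R/2\pi\mathbb{Z}$ and $H=L^2(\T^\nu)$. Order the real trigonometric basis by the length of the frequency $\zeta$, and take the weights $e^{a\abs\zeta}$ with $a>0$. Then $K$ is a space of analytic functions, and $\rho=a/2$ for $\nu=1$. For $A$ we may take any real differential operator with constant coefficients whose symbol has real part bounded above.

Multiplication by $g=\sum\hat g(\zeta)e^{\mathrm{i}\zeta\cdot u}$ has norm at most $\sum\abs{\hat g(\zeta)}e^{a\abs\zeta}$ on both $H$ and $K$. It is an admissible vector field if this sum is finite. So is every smooth map $H\to K$ with Gevrey bounds of order less than $s$ on its derivatives. An example is $y\mapsto\phi*\tanh(\psi*y)$ with $\phi\in K$ and $\psi\in H$. Consider
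\[
dX_t=\bigl(\partial_u^2X_t+\phi*\tanh(\psi*X_t)\bigr)\,dt+\tfrac15\cos(u)X_t\,dB^1_t+\phi\,dB^2_t
\]
on the circle, with $x\in K$ and $a=T=1$. Here we can take $\sigma=e/5$, so that $\kappa<0.6$. The deterministic method costs $O(\eps^{-0.6})$ and the randomized one $O(\eps^{-0.46})$.
\end{example}

\begin{example}[HJM equations]
Let $X_t\in H=L^2(\R_+)$ be the forward curve minus its long rate, and let $A=\partial_u$. Take the Laguerre functions as basis and put $w_j=e^{\rho j}$, so that $\nu=1$. Then $Ae_j=-\frac12e_j-\sum_{i<j}e_i$. Hence $A$ is bounded on $K$, and Assumption~\ref{ass}(1) holds.

The curve $u\mapsto e^{-\gamma u}$ has coefficients $(\gamma-\frac12)^{j-1}(\gamma+\frac12)^{-j}$. It is thus an analytic $K$-valued function of $\gamma$ on the set $\abs{2\gamma-1}<e^{-\rho}\abs{2\gamma+1}$. For small $\rho$ this set contains any given compact subset of $(0,\infty)$. Consider the volatilities
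\[
\beta_i(y)(u)=g_i(y)\,e^{-\gamma_i(y)u},
\]
where $g_i$ and $\gamma_i$ are bounded Gevrey functions of finitely many yields and $\inf\gamma_i>0$. The no-arbitrage drift is $\sum_ig_i^2(e^{-\gamma_iu}-e^{-2\gamma_iu})/\gamma_i$. For small $\rho$ and large $s$, Assumption~\ref{ass} holds whenever $x$ is a decaying exponential polynomial with real exponents, such as a Nelson--Siegel curve minus its long rate. For these models, expectations of Gevrey functionals can be computed deterministically at polynomial cost.
\end{example}

Finally we consider local nonlinearities, which lie outside Assumption~\ref{ass}. By odd reflection and rescaling, the next result covers the equation $dX=\Delta X\,dt+\sin(X)\,dB$ with Dirichlet conditions and initial value $\sin(\pi u)$, which is studied numerically in \cite{BT}.

\begin{theorem}\label{thm:local}
Let $H=L^2(\T)$ and let $x$ be real analytic. Let $g_0,\dots,g_d:\R\to\R$ extend to bounded holomorphic functions on a strip around $\R$. Then the equation
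\[
dX_t=(\partial_u^2X_t+g_0\circ X_t)\,dt+\sum_{i=1}^d(g_i\circ X_t)\,dB^i_t,\qquad X_0=x,
\]
satisfies $\cdet(\eps)\le\exp(CL^{7/2})$ for small $\eps$.
\end{theorem}

\begin{proof}
Use the trigonometric basis and odd $M$. Since $\norm{v}_\infty\le\sqrt M\norm{v}$ on $H_M$, conditions \eqref{eq:cond} hold for some $\sigma>0$ with $K=H$ and $w_j=1$. Run the deterministic method with $k$ as in the proof of Theorem~\ref{thm:upper}. By Proposition~\ref{prop:alg} and \eqref{eq:count}, it computes $P_Tf(\Pi_Mx)$ up to $o(\eps)$ at cost $\eps^{-1}\exp(CM\sqrt L)$. It remains to show that some $M=O(L^3)$ suffices. As $\Pi_M$ commutes with $A$, Gronwall's lemma reduces this to
\begin{equation}\label{eq:tail}
\sup_{t\le T}E\norm{(1-\Pi_M)X_t}^2\le C\eps^4.
\end{equation}

For small $\lambda>0$ and a real trigonometric polynomial $y$, put
\[
F_j(y)=\int_\T\abs{y^{(j)}(u+\mathrm{i}\lambda)}^2du=2\pi\sum_\zeta\zeta^{2j}\cosh(2\lambda\zeta)\abs{\hat y(\zeta)}^2.
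\]
Then $F_1^2\le F_0F_2$, and the projections do not increase $F_j$. On the strip $\abs{\operatorname{Im}u}\le\lambda$, the Cauchy--Schwarz inequality gives
\[
\abs{\operatorname{Im}y}^2\le CF_1(y)\sum_{\zeta\ne0}\min(\lambda^2,\zeta^{-2})\le C\lambda F_1(y).
\]
So there is $c>0$ such that, whenever $F_1(y)\le c/\lambda$, the function $g_i\circ y$ extends holomorphically to this strip, with $F_0(g_i\circ y)\le C$ and $F_1(g_i\circ y)\le CF_1(y)$.

Let $Y$ be the Galerkin solution in an arbitrary odd dimension $M'$, started at $\Pi_{M'}x$. Let $\tau$ be the first time at which $F_1(Y)\ge c/\lambda$, and put $q=\lceil L\rceil$. On the set $\{F_1\le c/\lambda\}$ its generator satisfies
\begin{align*}
\LL(q+F_0)^q&\le Cq\,(q+F_0)^q,\\
\LL F_1^q&\le F_1^q\,(Cq^2-2qF_1/F_0)\le Cq^2(CqF_0)^q.
\end{align*}
In the second line the negative term comes from the Laplacian and $F_2\ge F_1^2/F_0$. The initial values of $F_0$ and $F_1$ are bounded, because $x$ is analytic. The first line gives $E(F_0(Y_{t\wedge\tau})^q)\le(Cq)^q$, and then the second gives $E(F_1(Y_{T\wedge\tau})^q)\le(Cq^2)^q$. Hence $P(\tau\le T)\le(Cq^2\lambda/c)^q$. This is at most $\eps^8$ if $\lambda=c'q^{-2}$ with $c'$ small.

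By the fourth moment bound, $E(\norm{Y_t}^21_{\tau\le T})\le C\eps^4$. On $\{\tau>T\}$ we have $\norm{(1-\Pi_M)Y_t}^2\le2e^{-\lambda M}c/\lambda$, which is at most $\eps^4$ for some $M=O(L^3)$. None of these bounds depends on $M'$, and $Y_t\to X_t$ in mean square as $M'\to\infty$. This proves \eqref{eq:tail}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ADFST} X.~An, J.~Dick, M.~Feischl, A.~Scaglioni and T.~Tran, \emph{Sparse grid approximation of nonlinear SPDEs: the Landau--Lifshitz--Gilbert equation}, arXiv:2310.11225.

\bibitem{BT} C.~Bayer and J.~Teichmann, \emph{Cubature on Wiener space in infinite dimension}, Proc. R. Soc. A 464 (2008), 2493--2516.

\bibitem{CDMR} J.~Creutzig, S.~Dereich, T.~M\"uller-Gronbach and K.~Ritter, \emph{Infinite-dimensional quadrature and approximation of distributions}, Found. Comput. Math. 9 (2009), 391--429.

\bibitem{CL} D.~Crisan and T.~Lyons, \emph{Minimal entropy approximations and optimal algorithms}, Monte Carlo Methods Appl. 8 (2002), 343--355.

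\bibitem{DZ} G.~Da Prato and J.~Zabczyk, \emph{Stochastic Equations in Infinite Dimensions}, Cambridge University Press, 1992.

\bibitem{DT} J.-C.~Deville and Y.~Till\'e, \emph{Efficient balanced sampling: the cube method}, Biometrika 91 (2004), 893--912.

\bibitem{DTV} P.~D\"orsek, J.~Teichmann and D.~Velu\v{s}\v{c}ek, \emph{Cubature methods for stochastic (partial) differential equations in weighted spaces}, arXiv:1201.4024.

\bibitem{FTT} D.~Filipovi\'c, S.~Tappe and J.~Teichmann, \emph{Jump-diffusions in Hilbert spaces: existence, stability and numerics}, Stochastics 82 (2010), 475--520.

\bibitem{Gil} M.~B.~Giles, \emph{Multilevel Monte Carlo path simulation}, Oper. Res. 56 (2008), 607--617.

\bibitem{KCF} P.~Koepernik, T.~Coxon and J.~Foster, \emph{ARCANE: Scalable high-degree cubature formulae for simulating SDEs without Monte Carlo error}, arXiv:2602.17151.

\bibitem{Kun} H.~Kunita, \emph{Stochastic Flows and Stochastic Differential Equations}, Cambridge University Press, 1990.

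\bibitem{Kus} S.~Kusuoka, \emph{Approximation of expectation of diffusion processes based on Lie algebra and Malliavin calculus}, Adv. Math. Econ. 6 (2004), 69--83.

\bibitem{LL} C.~Litterer and T.~Lyons, \emph{High order recombination and an application to cubature on Wiener space}, Ann. Appl. Probab. 22 (2012), 1301--1327.

\bibitem{LV} T.~Lyons and N.~Victoir, \emph{Cubature on Wiener space}, Proc. R. Soc. Lond. A 460 (2004), 169--198.

\bibitem{MN} Y.~Ma and S.~Ninomiya, \emph{A high-order recombination algorithm with adaptive scale selection for weak approximation of stochastic differential equations}, arXiv:2611.15564.

\bibitem{MGY} T.~M\"uller-Gronbach and L.~Yaroslavtseva, \emph{Deterministic quadrature formulas for SDEs based on simplified weak It\^o--Taylor steps}, Found. Comput. Math. 16 (2016), 1325--1366.

\bibitem{NS} S.~Ninomiya and Y.~Shinozaki, \emph{A high-order recombination algorithm for weak approximation of stochastic differential equations}, arXiv:2504.19717.

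\bibitem{Nov} E.~Novak, \emph{Deterministic and Stochastic Error Bounds in Numerical Analysis}, Lecture Notes in Math. 1349, Springer, 1988.

\bibitem{ODY} D.~Ouyang, J.~Dick and Z.~Ye, \emph{Randomly shifted lattice rules for SDEs with constant diffusion: error bounds uniform in time discretization and dimension}, arXiv:2611.07424.

\bibitem{RY} D.~Revuz and M.~Yor, \emph{Continuous Martingales and Brownian Motion}, 3rd ed., Springer, 1999.

\bibitem{WW} G.~W.~Wasilkowski and H.~Wo\'zniakowski, \emph{On tractability of path integration}, J. Math. Phys. 37 (1996), 2071--2088.

\end{thebibliography}

\end{document}
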